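\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}

\title{Plane trees in convex position that differ in $\delta$ edges\\ are at most $9\delta/5$ flips apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A flip replaces one edge of a non-crossing spanning tree by another, so that the result is again a non-crossing spanning tree. Consider two such trees on a point set in convex position, each having $\delta$ edges that are missing from the other. Bousquet, De Meyer, Pierron and Wesolek proved that $c\delta$ flips transform one into the other, where $c\approx 1.95$, and that this fails for every $c<\frac53$. Since then, the bounds in terms of the number of points have been improved, but the constant $1.95$ has not.

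We prove that $\frac95\delta$ flips always suffice. We also prove that $\frac74\delta+\frac14t$ flips suffice when one of the trees has at most $t$ faces bounded by three or more diagonals. The proof gives a polynomial-time $\frac95$-approximation of the flip distance, which is NP-hard to compute.
\end{abstract}

\section{Introduction}

Throughout the paper, $C$ is a set of $n$ points in convex position, and a \emph{tree} is a spanning tree on $C$ whose edges, drawn as segments, do not cross. We view a tree as a set of edges. A \emph{flip} exchanges one edge of a tree for another so that the result is a tree. The \emph{flip distance} $\dist(T,T')$ is the least number of flips that transform $T$ into $T'$.

We write $\delta(T,T')=|T\setminus T'|$, or $\delta$ for short. A flip inserts only one edge, so $\dist(T,T')\ge\delta$. This paper studies how large the ratio $\dist(T,T')/\delta$ can be.

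\subsection{Flips between non-crossing spanning trees}

For a long time, the largest flip distance on $n$ points was only known to lie between $\lfloor\frac32n\rfloor-5$ (Hernando et al.~\cite{HHMMN}) and $2n-4$ (Avis and Fukuda~\cite{AF}). Aichholzer et al.~\cite{ABB} obtained the upper bound $2\delta-\Omega(\log\delta)$, and Bousquet et al.~\cite{BGNP} obtained $2n-\Omega(\sqrt n)$. The leading constant was first lowered by Bousquet, De Meyer, Pierron and Wesolek~\cite{BDPW}, who proved that
\[
\dist(T,T')\le \frac{22+\sqrt2}{12}\,\delta\approx 1.95\,\delta .
\]
They also constructed pairs of trees at distance $\frac53\delta$.

Later work has concentrated on the parameter $n$. Bjerkevik, Kleist, Ueckerdt and Vogtenhuber~\cite{BKUV} proved the upper bound $\frac53n-3$ and the lower bound $\frac{14}{9}n-O(1)$. The latter was raised to $\frac{11}{7}n-o(n)$ in~\cite{BDKUV}. The upper bound of~\cite{BKUV} comes from the estimate $\frac53\delta+\frac23b-\frac43$, where $b$ is the number of edges of the convex hull that belong to both trees. Since $b$ is not bounded in terms of $\delta$, this estimate gives no bound on the ratio $\dist(T,T')/\delta$. To our knowledge, $1.95$ has remained the best bound on this ratio.

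\paragraph{Improved upper bound.}
Our main result removes more than half of the gap between $\frac53$ and $1.95$.

\begin{theorem}\label{thm:main}
Any two trees $T,T'$ on a point set in convex position satisfy $\dist(T,T')\le\frac95\,\delta(T,T')$.
\end{theorem}

This improves on the estimate of~\cite{BKUV} whenever $b>\frac15\delta+2$. It does not improve their bound in terms of $n$.

The constant is smaller when one of the trees branches little. An edge is a \emph{hull edge} if it is a side of the convex hull of $C$, and a \emph{diagonal} otherwise. The diagonals of a tree cut the convex hull into \emph{faces}. A face is \emph{branching} if at least three diagonals lie on its boundary.

\begin{theorem}\label{thm:branch}
Let $T,T'$ be trees on a point set in convex position. If $T'$ has $t$ branching faces, then $\dist(T,T')\le\frac74\,\delta(T,T')+\frac14\,t$.
\end{theorem}

Let us outline the proof. Following~\cite{BDPW}, we reduce to trees with the same hull edges. Following~\cite{BKUV}, we then place the points on a line and attach one diagonal of each tree to each missing edge between consecutive points. Such a missing edge is called a hole. Any hole can be removed with two flips, so we look for a large set of holes that cost about one flip each once the others are gone.

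When distances are measured against $n$, the hard case is the one where each diagonal shares an endpoint with its hole. In our setting, common hull edges may separate a hole from both ends of its diagonals. This creates additional crossings between the diagonals of neighbouring holes. To get around them, we do not fix in advance which edge is flipped into which: a hole may inherit the diagonal of a neighbour.

We consider five sets of holes. Four of them are obtained by sorting the holes twice: first by the direction of their diagonals in $T'$, and then, \emph{relative to the holes that remain}, by the direction of their diagonals in $T$. This misses the holes whose diagonal in $T'$ extends in both directions, and it counts twice the holes whose diagonal in $T'$ extends in neither direction, which we call ears. The key point is that each extra flip is either paid for by the second sorting or charged to an ear, and that an ear charged twice would force two edges of $T'$ to cross. The fifth set consists of the ears, which outnumber the missed holes.

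Every step can be carried out in polynomial time. Since $\dist(T,T')\ge\delta$, we get the following.

\begin{corollary}
Given two trees on a point set in convex position, one can compute in polynomial time a flip sequence between them that is at most $\frac95$ times as long as a shortest one.
\end{corollary}

We do not determine the optimal constant, which now lies in $[\frac53,\frac95]$. In particular, the following question of~\cite{BDPW} remains open.

\begin{question}
Is $\dist(T,T')\le\frac53\,\delta(T,T')$ for all trees $T,T'$ on a point set in convex position?
\end{question}

\subsection{Related work}

\paragraph{Restricted flips.}
Aichholzer, Dorfer and Vogtenhuber~\cite{ADV} proved that $\frac53n$ flips suffice when the two exchanged edges may not cross, and that $\frac74(n-1)$ flips suffice when they must share an endpoint. For the second bound, they pair the edges through the vertices and sort the pairs into four classes by direction. They also insert the edge between the first and the last point as an auxiliary edge. Our four sets are analogous to their classes, and we use the same auxiliary edge. For these restricted flips, Theorem~\ref{thm:main} is false: the ratio can be $2$ and $\frac73$ respectively~\cite{BDPW}.

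\paragraph{Shortest flip sequences.}
Computing the flip distance is NP-hard, even in convex position~\cite{BDKUV}. A shortest sequence may have to use a diagonal that belongs to neither tree~\cite{ADKRV1}, or to remove an edge that belongs to both~\cite{ADKRV2}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} describes the correspondence between holes and diagonals. Theorems~\ref{thm:main} and~\ref{thm:branch} are proved in Section~\ref{sec:upper}. The proofs are self-contained.

\section{Basic definitions and observations}\label{sec:prelim}

We label the points by increasing integers along the convex hull and regard them as lying on a line. In particular, being the first and the last point does not make two points consecutive. When we delete points, the others keep their labels. The edge between the first and the last point is the \emph{long edge}. It crosses no other edge.

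An edge of a tree $T$ is a \emph{border edge} if its endpoints are consecutive, and a \emph{chord} otherwise. If $T$ does not contain the long edge, then its chords are exactly its diagonals. A \emph{hole} of $T$ is a pair of consecutive points that is not an edge of $T$. We identify a hole with the average of its two labels, so that holes and points can be compared.

We denote the endpoints of an edge $f$ by $\ell(f)<r(f)$, and we say that:
\begin{itemize}
\item $f$ \emph{covers} a hole $h$ if $\ell(f)<h<r(f)$;
\item $f$ \emph{contains} an edge $f'$ if $\ell(f)\le\ell(f')$ and $r(f')\le r(f)$;
\item $f$ \emph{enters} an edge $f'$ if some endpoint of $f$ lies strictly between $\ell(f')$ and $r(f')$.
\end{itemize}
An edge that crosses $f'$ enters $f'$. If two edges of a tree span open intervals that meet, then one of them contains the other.

Since $T$ is connected, every hole $h$ is covered by a chord. We denote by $e(h)$ the shortest such chord, and call it \emph{the chord of $h$}. Thus every chord of $T$ that covers $h$ contains $e(h)$. For a second tree $T'$ we write $e'(h)$. A hole $g$ is a \emph{child} of $h$ if $e(h)$ is the shortest chord that properly contains $e(g)$. Part~(i) of the next lemma is due to~\cite{BKUV}.

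\begin{lemma}\label{lem:basic}
Let $T$ be a tree.
\begin{itemize}
\item[(i)] The map $h\mapsto e(h)$ is a bijection from the holes to the chords.
\item[(ii)] If $g\ne h$ and $e(g)$ covers $h$, then $e(h)$ does not cover $g$.
\item[(iii)] The chords on the path of $T$ between the two points of a hole $h$ are $e(h)$ and the chords of the children of $h$.
\item[(iv)] If no other chord contains $e(h)$, then at most one flip makes the long edge the chord of $h$, while the other holes keep their chords.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g<h$ be holes. By connectivity, some edge has exactly one endpoint between $g$ and $h$, so it covers exactly one of them. This is impossible if $e(g)=e(h)$, so the map is injective. There are as many edges as pairs of consecutive points, hence as many chords as holes. This proves~(i). If $e(g)$ covers $h$ and $e(h)$ covers $g$, then each of these chords contains the other, and $g=h$. This proves~(ii).

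For~(iii), consider the edges that are maximal among those properly contained in $e(h)$. They are border edges and the chords of the children of $h$. They span disjoint open intervals, and none of them covers $h$. Every other pair of consecutive points in $[\ell(e(h)),r(e(h))]$ lies within one of them. So they form two paths, possibly trivial, from the endpoints of $e(h)$ to the two points of $h$.

In the same way, the maximal edges of $T$ form a path from the first point to the last one. Any chord of this path can therefore be replaced by the long edge, which gives~(iv).
\end{proof}

A hole $h$ is an \emph{ear} of $T$ if $e(h)$ covers no other hole. It is \emph{wide} in $T$ if $e(h)$ covers holes on both sides of $h$. For a non-empty set $Z$ of holes, we put
\begin{align*}
L_T(Z)&=\{h\in Z: e(h)\text{ covers no hole of $Z$ larger than }h\},\\
R_T(Z)&=\{h\in Z: e(h)\text{ covers no hole of $Z$ smaller than }h\}.
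\end{align*}
These sets are non-empty, as they contain $\max Z$ and $\min Z$ respectively. Let $H$ be the set of all holes. We say that $T$ \emph{leans left} if $L_T(H)=H$, and that it \emph{leans right} if $R_T(H)=H$. Finally, a hole $g\in Z$ is \emph{loose in $Z$} (for $T$) if it has a successor $h$ in $Z$ such that $e(g)$ does not cover $h$ and $e(h)$ does not cover $g$.

\begin{lemma}\label{lem:count}
If exactly $c$ holes are loose in $Z$, then $|L_T(Z)|+|R_T(Z)|=|Z|+1+c$.
\end{lemma}

\begin{proof}
Let $g<h$ be successive elements of $Z$. Then $g\notin L_T(Z)$ if and only if $e(g)$ covers $h$, and $h\notin R_T(Z)$ if and only if $e(h)$ covers $g$. By Lemma~\ref{lem:basic}(ii), at most one of the two happens, and neither happens exactly when $g$ is loose. Hence $|Z\setminus L_T(Z)|+|Z\setminus R_T(Z)|=|Z|-1-c$.
\end{proof}

The ears form the set $L_T(H)\cap R_T(H)$, and the wide holes are those outside $L_T(H)\cup R_T(H)$. We thus obtain the following variant of the fact that short edges outnumber wide edges~\cite{BKUV}.

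\begin{observation}\label{obs:ears}
A tree with at least one hole has more ears than wide holes.
\end{observation}

\section{Upper bounds}\label{sec:upper}

We say that two trees $T,T'$ are \emph{aligned} if they have the same holes. Aligned trees without holes are equal. In Section~\ref{sec:min} we reduce both theorems to aligned trees. Section~\ref{sec:remove} gives two ways of removing a hole, which cost two flips and one flip respectively. In Section~\ref{sec:easy} we describe three kinds of pairs for which the second way is mostly available. In Section~\ref{sec:bound} we show that every aligned pair can be reduced to a large pair of one of these kinds.

\subsection{Basic properties of a minimal counterexample}\label{sec:min}

The following reduction comes from~\cite{BDPW}. We include the proof because we also have to keep track of the branching faces.

\begin{lemma}\label{lem:min}
Let $T,T'$ be a counterexample to Theorem~\ref{thm:main} or to Theorem~\ref{thm:branch} with $n+\delta(T,T')$ minimum. Then the points can be labelled so that $T$ and $T'$ are aligned, have exactly $\delta(T,T')$ holes, and do not contain the long edge.
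\end{lemma}

\begin{proof}
Clearly $T\neq T'$, so $n\ge3$. Suppose that the trees share a diagonal. Cutting along it gives two pairs of trees on smaller point sets, in which this diagonal is a hull edge. The values of $\delta$ for the two pairs add up to $\delta(T,T')$, and no branching face is created. Flip sequences for the two pairs can be performed one after the other. By minimality, $T,T'$ is then not a counterexample.

Suppose now that a hull edge $f$ belongs to only one of the trees. Adding $f$ to the other tree creates a cycle and no crossing. This cycle has an edge that is missing from the first tree, and we flip this edge into $f$. This single flip decreases $\delta$ by one. Either the faces do not change, or two faces with $p$ and $q$ diagonals merge into a face with $p+q-2$ diagonals. The merged face is branching only if one of the two was, so the number of branching faces does not increase. Again, minimality gives a contradiction.

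So $T$ and $T'$ have the same hull edges and no common diagonal. Some hull edge is missing from both, and we label the points so that it is the long edge. The trees are then aligned, and each has $\delta(T,T')$ chords. We conclude by Lemma~\ref{lem:basic}(i).
\end{proof}

\subsection{Removing holes}\label{sec:remove}

Let $T,T'$ be aligned trees with set of holes $H$. By Lemma~\ref{lem:basic}(iii), we can flip $e(h)$ into the edge joining the two points of $h$, and this does not change the chords of the other holes. For $Z\subseteq H$, let $T_Z$ and $T'_Z$ be the trees obtained by doing so, in both trees, for every hole outside $Z$. These trees are aligned, their set of holes is $Z$, and every $h\in Z$ still has the chords $e(h)$ and $e'(h)$. We define the \emph{gain} of $Z$ as
\[
\gamma(Z)=2|Z|-\dist(T_Z,T'_Z).
\]
Since each hole outside $Z$ costs two flips, we get the following.

\begin{observation}\label{obs:gain}
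For every $Z\subseteq H$, we have $\dist(T,T')\le 2|H|-\gamma(Z)$.
\end{observation}

An ear can sometimes be removed with a single flip. The next lemma also holds with the roles of $T$ and $T'$ exchanged.

\begin{lemma}\label{lem:cut}
Let $T,T'$ be aligned trees and let $h$ be an ear of $T'$. Let $F$ consist of $e(h)$ and the chords of the children of $h$ in $T$.
\begin{itemize}
\item[(i)] If some chord of $T$ enters $e'(h)$, then some chord of $F$ does.
\item[(ii)] Let $f\in F$, and assume that no chord of $T$ other than $f$ enters $e'(h)$. Then there are aligned trees $S,S'$, on a subset of the points that includes the first and the last one, such that
\[
\dist(T,T')\le1+\dist(S,S').
\]
Their holes are those of $T$ except $h$. Every hole keeps its two chords, with one exception: if $f=e(g)$ for a child $g$ of $h$, then the chord of $g$ in $S$ is $e(h)$.
\end{itemize}
\end{lemma}

In the situation of~(ii), we say that we \emph{cut off $h$ using $f$}. In the exceptional case, we say that $g$ \emph{inherits} $e(h)$.

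\begin{proof}
Let $a=\ell(e'(h))$ and $b=r(e'(h))$.

(i) Let $u$ be a chord of $T$ with an endpoint $p$ such that $a<p<b$. We may assume that $e(h)$ does not enter $e'(h)$. As $e(h)$ covers $h$, it then contains $e'(h)$. So $p$ lies strictly inside $e(h)$, and $u$ is properly contained in $e(h)$. Hence $u$ is contained in the chord of a child of $h$. This chord does not cover $h$, so one of its endpoints is $p$ or lies between $p$ and $h$. It therefore enters $e'(h)$.

(ii) The only hole between $a$ and $b$ is $h$. So common border edges form two paths, possibly trivial, that join $a$ and $b$ to the two points of $h$. By Lemma~\ref{lem:basic}(iii), deleting $f$ from $T$ separates the two points of $h$, and thus it separates $a$ from $b$. No edge of $T$ other than $f$ crosses $e'(h)$. So replacing $f$ by $e'(h)$ gives a tree $T^*$, and this takes at most one flip.

No chord of $T^*$ enters $e'(h)$. No chord of $T'$ does either, since it would be properly contained in $e'(h)$ and $h$ is an ear. Thus, in both $T^*$ and $T'$, the points strictly between $a$ and $b$ are incident only with edges of the two paths above. Let $S$ and $S'$ be the trees obtained from $T^*$ and $T'$ by deleting these points. Adding the two paths to any tree on the remaining points gives a tree on the whole point set. Hence $\dist(T^*,T')\le\dist(S,S')$.

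In $S$ and $S'$, the edge $ab$ is a border edge, so the holes are as claimed. The chords of $S$ are those of $T$ except $f$, and the chords of $S'$ are those of $T'$ except $e'(h)$. So the shortest chord covering a remaining hole $g$ changes only if it was $f$. In that case it becomes $e(h)$, by the definition of a child.
\end{proof}

\subsection{Three kinds of easy pairs}\label{sec:easy}

In the first two lemmas, we spend one flip to insert the long edge, which enters no chord. After that, each hole costs one flip. The first lemma rests on a count of endpoints, similar to the one used in~\cite{BDPW} to find a side of small degree.

\begin{lemma}\label{lem:ears}
Let $T,T'$ be aligned trees with $k\ge1$ holes. If every hole is an ear of $T'$, then $\dist(T,T')\le k+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(iv), it is enough to prove that $\dist(T,T')\le k$ when $T$ contains the long edge. We use induction on $k$. If $k=1$, we cut off the only hole using the long edge.

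Let $k\ge2$. The $k$ chords of $T'$ span disjoint open intervals. The chords of $T$ other than the long edge have $2k-2$ endpoints, counted with multiplicity. So there is a hole $h$ such that at most one chord of $T$ enters $e'(h)$. If there is such a chord, we call it $f$. Otherwise we put $f=e(h)$, unless $e(h)$ is the long edge. In that last case $h$ has a child in $T$, and we let $f$ be the chord of this child.

By Lemma~\ref{lem:cut}, we can cut off $h$ using $f$. Since $f$ is not the long edge, the induction hypothesis applies to the resulting trees.
\end{proof}

\begin{lemma}\label{lem:opposite}
Let $T,T'$ be aligned trees with $k\ge1$ holes. If $T$ leans right and $T'$ leans left, then $\dist(T,T')\le k+1$.
\end{lemma}

\begin{proof}
Let $h$ be the largest hole. It is an ear of $T$, because $T$ leans right. No chord of $T'$ other than $e'(h)$ covers $h$, because $T'$ leans left. By Lemma~\ref{lem:basic}(iv), it is enough to prove that $\dist(T,T')\le k$ when $e'(h)$ is the long edge. We use induction on $k$. If $k=1$, we cut off $h$ using the long edge.

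Let $k\ge2$, and let $g$ be the hole preceding $h$. The chords of $T'$ other than $e'(g)$ and $e'(h)$ lie entirely to the left of $g$, whereas $e(h)$ lies entirely to its right. So $g$ is a child of $h$ in $T'$, and only $e'(g)$ can enter $e(h)$. We cut off $h$ using $e'(g)$. Then $g$ is the largest hole and it inherits the long edge, so the induction hypothesis applies.
\end{proof}

When both trees lean the same way, some holes may cost two flips. We say that a hole $g$ is \emph{blocked in $T$} if there are a chord $u$ of $T$ and a chord $u'$ of $T'$ such that
\begin{equation}\label{eq:blocked}
u\text{ properly contains }e(g),\qquad g<\ell(u')<r(e(g)),\qquad r(u)<r(u')
\end{equation}
(see Figure~\ref{fig:blocked}). Being \emph{blocked in $T'$} is defined by exchanging the two trees. A hole is \emph{blocked} if it is blocked in $T$ or in $T'$.

\begin{figure}[hbtp]
\begin{center}
\begin{tikzpicture}[scale=1.1]
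\draw[gray] (-0.5,0) -- (7.6,0);
\draw[thick] (1.3,0) to[out=60,in=120] node[above,pos=0.5] {$e(g)$} (4,0);
\draw[thick] (0.6,0) to[out=70,in=110] node[above,pos=0.5] {$u=e(x)$} (6.2,0);
\draw[thick,red] (3.2,0) to[out=-60,in=-120] node[below,pos=0.65] {$u'$} (7.1,0);
\draw[thick,red,dashed] (0,0) to[out=-45,in=-135] (5.6,0);
\foreach \p in {0,0.6,1.3,3.2,4,5.6,6.2,7.1} {\fill (\p,0) circle (1.5pt);}
\draw[fill=white] (2,0) circle (2.5pt);
\draw[fill=white] (4.9,0) circle (2.5pt);
\node at (2,-0.3) {$g$};
\node at (4.9,0.3) {$x$};
\end{tikzpicture}
\end{center}
\caption{Chords of $T$ are drawn above the line and chords of $T'$ below it. Only two holes are shown. The hole $g$ is blocked in $T$. In the terms of Section~\ref{sec:bound}, $u'$ is a right exit of $x$, and a left exit of $x$ (dashed) would cross it.}
\label{fig:blocked}
\end{figure}

\begin{lemma}\label{lem:same}
Let $T,T'$ be aligned trees with $k$ holes, $q$ of which are blocked. If both trees lean left, then $\dist(T,T')\le k+q$.
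\end{lemma}

\begin{proof}
We remove the holes one at a time, in such a way that the two current trees are always aligned and lean left. We keep the notation $e(h),e'(h)$ for the chords in the original trees, and write $f(h),f'(h)$ for the chords in the current ones. No chord is ever created, so $f(h)$ is always a chord of $T$ and $f'(h)$ is always a chord of $T'$.

At each step, let $a$ be the largest left endpoint of a chord of the two current trees. Note that $a$ never increases from one step to the next. We select a shortest chord with left endpoint $a$. By symmetry, assume that it is $f'(h)$.

By this choice, $f'(h)$ properly contains no chord, so $h$ is an ear of the second tree. Moreover, a chord can enter $f'(h)$ only through its right endpoint. Since the first tree leans left, no hole lies between a hole $z$ and the point $r(f(z))$. So the only chords that can enter $f'(h)$ are $f(h)$ and $f(g)$, where $g$ is the current hole preceding $h$, if there is one.

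\smallskip
\noindent\textbf{Case 1:} at most one chord enters $f'(h)$.\\
If $f(g)$ enters $f'(h)$, then $g$ is a child of $h$ by Lemma~\ref{lem:cut}(i), and we cut off $h$ using $f(g)$. The hole $g$ inherits $f(h)$, which covers no remaining hole larger than $g$. Otherwise, we cut off $h$ using $f(h)$. In both situations we spend at most one flip, and both trees still lean left.

\smallskip
\noindent\textbf{Case 2:} both $f(g)$ and $f(h)$ enter $f'(h)$.\\
We remove $g$ with two flips, as at the beginning of Section~\ref{sec:remove}. Both trees still lean left. To finish the proof, it is enough to show that $g$ is blocked in the original tree $T$. We check~\eqref{eq:blocked} for $u=f(h)$ and $u'=f'(h)$.

We have $g<a=\ell(u')$, since $h$ is an ear. We claim that $a<r(e(g))$. If $f(g)=e(g)$, this holds because $f(g)$ enters $u'$. Otherwise, consider the earlier step at which $g$ lost the chord $e(g)$. By the rule of Case~1, $e(g)$ entered the chord selected at that step, whose left endpoint was at least $a$. This proves the claim.

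Now $\ell(u)\le a<h<r(u)$ and $\ell(e(g))<a<r(e(g))$, so the open intervals of $u$ and $e(g)$ meet. Both are chords of $T$, so one contains the other. The chord $u$ covers $h$, while $e(g)$ does not, because $T$ leans left. Hence $u$ properly contains $e(g)$. Finally, $r(u)<r(u')$, because $u$ enters $u'$ through its right endpoint.
\end{proof}

\subsection{Bounding the number of flips}\label{sec:bound}

We now fix aligned trees $T,T'$ with a non-empty set of holes $H$. Let $x$ be a hole and let $u'$ be a chord of $T'$ that covers $x$. We call $u'$
\begin{itemize}
\item a \emph{right exit} of $x$ if $\ell(e(x))<\ell(u')$ and $r(e(x))<r(u')$;
\item a \emph{left exit} of $x$ if $\ell(u')<\ell(e(x))$ and $r(u')<r(e(x))$.
\end{itemize}
A left exit and a right exit of $x$ would be two chords of $T'$ that cover $x$, neither of which contains the other. They would cross, so we have the following.

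\begin{observation}\label{obs:exit}
No hole has both a left exit and a right exit.
\end{observation}

The next lemma is the heart of the proof. It shows that every blocked hole is paid for either by the term $c$ in Lemma~\ref{lem:count} or by an ear with a right exit.

\begin{lemma}\label{lem:half}
Let $X=L_{T'}(H)$, $Y=L_T(X)$ and $Z=R_T(X)$. Let $\rho$ be the number of ears of $T'$ that have a right exit. Then
\[
\gamma(Y)+\gamma(Z)\ge|X|-\rho .
\]
\end{lemma}

\begin{proof}
Let $c$ be the number of holes that are loose in $X$ for $T$, and let $q$ be the number of blocked holes of the pair $T_Y,T'_Y$. The trees $T_Y$, $T'_Y$ and $T'_Z$ lean left, and $T_Z$ leans right. By Lemmas~\ref{lem:same}, \ref{lem:opposite} and~\ref{lem:count},
\[
\gamma(Y)+\gamma(Z)\ge(|Y|-q)+(|Z|-1)=|X|+c-q .
\]
So it suffices to prove that $q\le c+\rho$.

Let $g\in Y$ be a blocked hole of $T_Y,T'_Y$ that is not loose in $X$. Some chord of $T_Y$ or $T'_Y$ lies entirely to the right of $g$, so $g$ has a successor $x$ in $X$. We show that $x$ is an ear of $T'$ with a right exit. Since $g\mapsto x$ is injective, this gives $q\le c+\rho$. As $g\in Y\subseteq X$, neither $e(g)$ nor $e'(g)$ covers $x$. As $g$ is not loose, it follows that $e(x)$ covers $g$.

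\smallskip
\noindent\emph{The hole $g$ is not blocked in $T'_Y$.}
Otherwise, there is $y\in Y$ with $g<\ell(e(y))<r(e'(g))$. Then $y>g$, so $y\ge x$. Also $\ell(e(y))<r(e'(g))<x$. Hence $e(y)$ covers $x$, so it contains $e(x)$ and covers $g$. This contradicts $g<\ell(e(y))$.

\smallskip
\noindent\emph{The hole $x$ has a right exit.}
We now know that $g$ is blocked in $T_Y$. So~\eqref{eq:blocked} holds with $u=e(y)$ and $u'=e'(y')$ for some $y,y'\in Y$. We have $y'>\ell(u')>g$, so $y'\ge x$. Also $\ell(u')<r(e(g))<x$. Hence $u'$ covers $x$.

The chord $u=e(y)$ covers the hole $g\in X$, and $y\neq g$. Since $y\in L_T(X)$, this forces $y>g$, and thus $y\ge x$. Hence $u$ covers $x$ and contains $e(x)$. We obtain
\[
\ell(e(x))<g<\ell(u')\qquad\text{and}\qquad r(e(x))\le r(u)<r(u'),
\]
so $u'$ is a right exit of $x$.

\smallskip
\noindent\emph{The hole $x$ is an ear of $T'$.}
Since $x\in X$, the chord $e'(x)$ covers no hole larger than $x$. Suppose that it covers a smaller one. Then it covers the hole $p$ that precedes $x$ in $H$. It does not cover $g$, as it is contained in $u'$. So $g<p<x$, and thus $p\notin X$. This means that $e'(p)$ covers a hole larger than $p$, and hence it covers $x$. This contradicts Lemma~\ref{lem:basic}(ii).
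\end{proof}

\begin{lemma}\label{lem:two}
Let $m=|H|$, and let $w$ be the number of wide holes of $T'$. Then
\[
\dist(T,T')\le 2m-w\qquad\text{and}\qquad 4\dist(T,T')\le 7m+w .
\]
\end{lemma}

\begin{proof}
Let $X=L_{T'}(H)$ and $\overline X=R_{T'}(H)$. Then $E=X\cap\overline X$ is the set of ears of $T'$, and $|X\cup\overline X|=m-w$.

Lemma~\ref{lem:ears} applies to $T_E,T'_E$. Together with Observation~\ref{obs:ears}, it gives $\gamma(E)\ge|E|-1\ge w$. The first inequality follows from Observation~\ref{obs:gain}.

Let $\rho$ and $\lambda$ be the numbers of ears of $T'$ with a right exit and with a left exit respectively. By Observation~\ref{obs:exit}, we have $\rho+\lambda\le|E|$. Lemma~\ref{lem:half} gives two sets whose gains add up to at least $|X|-\rho$. Applied after reversing the order of the points, it gives two sets whose gains add up to at least $|\overline X|-\lambda$. The four gains therefore add up to at least
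\[
|X|+|\overline X|-|X\cap\overline X|=|X\cup\overline X|=m-w .
\]
Summing Observation~\ref{obs:gain} over these four sets, we get $4\dist(T,T')\le 8m-(m-w)=7m+w$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:branch}]
Suppose that one of the theorems fails, and take a counterexample $T,T'$ as in Lemma~\ref{lem:min}. The trees are aligned and have $m=\delta(T,T')\ge1$ holes. Let $w$ be the number of wide holes of $T'$.

Adding the two inequalities of Lemma~\ref{lem:two} gives $5\dist(T,T')\le 9m$. So $T,T'$ is not a counterexample to Theorem~\ref{thm:main}.

Since $T'$ does not contain the long edge, its chords are its diagonals. A hole $h$ and the path of Lemma~\ref{lem:basic}(iii) together bound a face of $T'$, and $h$ is the only hole on this face. If $h$ is wide, then it has a child on each side, so this face is branching. Hence $w\le t$, and Lemma~\ref{lem:two} gives $4\dist(T,T')\le7m+t$. So $T,T'$ is not a counterexample to Theorem~\ref{thm:branch} either.
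\end{proof}

\end{document}
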